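\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Hlam}{H_{\lambda}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Projective heat maps that regularize all convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le's projective heat maps $\Hlam$ form a one-parameter family containing the pentagram map $H_0$ and Schwartz' map $H_1$. For $\lambda>0$ they have been conjectured to make polygons projectively regular, but the published proofs cover only pentagons. We show that there is an absolute constant $\lambda_*>0$ such that, for $0<\lambda<\lambda_*$ and every $n\geq5$, every convex $n$-gon converges exponentially to the regular class under $\Hlam$. The polygon itself collapses to a point, which depends analytically on the vertices. The proof does not use a computer.
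\end{abstract}

\maketitle

\section{Introduction}

Replace a polygon by the polygon of midpoints of its edges, and repeat. Almost every polygon shrinks to a point while its shape becomes affinely regular. The map is linear, so the discrete Fourier transform proves this for any number of vertices. One would like a projectively natural iteration for which the same is true.

The pentagram map \cite{S2} is not such an iteration. It is recurrent on projective classes of convex polygons \cite{S3}, and it is integrable \cite{OST1,OST2,So}. Schwartz therefore proposed the projective heat map \cite{S1}, and Le \cite{Le} placed both maps in a family. Given four consecutive vertices of a polygon $A$, move them by a projective transformation to
\[ (-1,1),\quad (1,1),\quad (1,-1),\quad (-1,-1), \]
and pull back the point $(\lambda,0)$. The $n$ points obtained in this way are the vertices of $\Hlam(A)$. The pentagram map is $H_0$, and Schwartz' heat map is $H_1$. For $\lambda>0$, the map $\Hlam$ preserves the space $\mathfrak C_n$ of projective classes of convex labeled $n$-gons \cite[Theorem 1]{Le}.

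\begin{conj}[Schwartz \cite{S1} for $\lambda=1$, Le \cite{Le}]\label{conj}
Let $n\geq5$ and $\lambda>0$. For almost every $n$-gon $A$, the class of $\Hlam^t(A)$ converges to the regular class as $t\to\infty$.
\end{conj}

Schwartz proved this for $n=5$ and $\lambda=1$, and Le proved it for convex pentagons and all $\lambda>0$. Both proofs rest on computer calculations in the two-dimensional space of pentagons, whose complex dynamics is studied in \cite{KR}. We know of no published proof of global convergence for any $n\geq6$ and any $\lambda$; see the remarks in \cite[Section 7]{Le} and \cite{St}. Our main result settles the convex case for all $n$ at once, on an interval of parameters that does not depend on $n$.

\begin{thm}\label{thm:main}
There is an absolute constant $\lambda_*>0$ with the following property. If $0<\lambda<\lambda_*$ and $n\geq5$, then for every convex $n$-gon $A$ the class of $\Hlam^t(A)$ converges exponentially to the regular class.
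\end{thm}

Thus an arbitrarily small push along the family destroys all the convex invariant tori of the pentagram map, apart from the regular class, and leaves one global attractor. Le also conjectured that polygons collapse to a point when $0<\lambda<2\cos(\pi/n)$, and proved this for convex pentagons. We obtain the convex case on the same interval as above.

\begin{thm}\label{thm:collapse}
Let $0<\lambda<\lambda_*$ and $n\geq5$. Under iteration of $\Hlam$, every convex $n$-gon collapses exponentially fast to a point. This point is a real-analytic function of the vertices.
\end{thm}

We do not estimate $\lambda_*$. Our theorems do not cover Schwartz' parameter $\lambda=1$, nor non-convex polygons.

Like Schwartz and Le, we start from the product $E$ of the flag invariants, which the pentagram map conserves \cite{S2}. They show that $E$ increases on pentagons. For general $n$, the increment of $\log E$ has no evident sign, and we add two correctors to it. The first involves the dilogarithm. It makes the increment non-negative to first order in $\lambda$, over all of $\mathfrak C_n$. The second removes the terms that would force $\lambda_*$ to shrink as $n$ grows. Correcting by a coboundary is a standard device of averaging theory, and our second corrector is modeled on Lax's entropies for conservation laws \cite{Lax}.

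Section 2 gives the formulas for the maps. Section 3 proves the first-order inequality, which is our main tool. Sections 4 and 5 prove the two theorems, and Section 6 lists what remains. Unless stated otherwise, $c$, $C$ and implied constants are positive and independent of $n$, $\lambda$ and the polygon. Sums over $j$ run over one period, and $\|\cdot\|$ is the corresponding $\ell^2$ norm.

\section{Basic definitions}

\subsection{Flag invariants}
Convex polygons are always strictly convex. The vertices of one have lifts $U_j\in\RR^3$ whose determinants satisfy $[U_i,U_j,U_k]>0$ for $i<j<k<i+n$. Four consecutive lifts satisfy a relation
\[ a_jU_{j-1}-b_jU_j+c_jU_{j+1}-d_jU_{j+2}=0 \]
with positive coefficients. The \emph{flag invariants} are the $n$-periodic sequences
\begin{equation}\label{eq:flags}
x_j=\frac{a_jc_{j-1}}{b_jb_{j-1}},\qquad y_j=\frac{d_{j-1}b_j}{c_{j-1}c_j}.
\end{equation}
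Up to indexing, these are the invariants of \cite{S1,Le}. Rescaling the lifts by positive factors, we obtain vectors $V_j$ such that $V_{j+n}$ is a fixed positive multiple of $V_j$ and
\begin{equation}\label{eq:rec}
x_jV_{j-1}-V_j+V_{j+1}-y_{j+1}V_{j+2}=0.
\end{equation}
This recurrence recovers the class from its invariants, so the invariants embed $\mathfrak C_n$ in $\RR^{2n}$. Reversing the labels exchanges $x_j$ and $y_{-j}$. We put
\[ p_j=x_jy_j,\qquad q_j=1-p_j,\qquad E=\prod_j p_j. \]

\begin{lem}\label{lem:convex}
A convex $n$-gon with $n\geq5$ satisfies $0<x_j\leq q_{j+1}$ and $0<y_j\leq q_{j-1}$.
\end{lem}
\begin{proof}
Let $f_k=[V_k,V_1,V_3]/[V_0,V_1,V_3]$. Equation \eqref{eq:rec} for $j=1,0,-1$ gives in turn $f_2=-x_1$, $f_{-1}=q_1/x_0$ and $x_{-1}f_{-2}=q_1/x_0-1$. Convexity gives $f_{-2}\geq0$, so $x_0\leq q_1$. The other inequalities follow by relabeling.
\end{proof}

The pentagram image has the invariants \cite{OST1}
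\[ X_j=x_j\frac{q_{j-1}}{q_{j+1}},\qquad Y_j=y_{j+1}\frac{q_{j+2}}{q_j}. \]
We write $P_j=X_jY_j$ and $Q_j=1-P_j$. Note that $X_jY_{j-1}=p_j$. By Lemma \ref{lem:convex}, the ratios
\[ \xi_j=\frac{x_j}{q_{j+1}}=\frac{X_j}{q_{j-1}},\qquad \eta_j=\frac{y_j}{q_{j-1}}=\frac{Y_{j-1}}{q_{j+1}} \]
lie in $(0,1]$. In particular $x_j,y_j,X_j,Y_j$ all lie in $(0,1)$.

\subsection{Formula for the heat maps}
Let $0\leq\lambda<1$ and $\eps=1-\lambda$. Define
\[ \Phi_j=1-\eps^2p_j,\qquad \Delta_j=\Phi_j\Phi_{j+1}-\lambda^2(1-\eps x_j)(1-\eps y_{j+1}). \]
Since $\Phi_j>\lambda$, we have $\Delta_j>0$. Define $\beta_j$ and $\gamma_j$ by
\begin{equation}\label{eq:beta}
\begin{aligned}
1-\beta_j&=\frac{\lambda}{\Phi_j}\Big(\eps p_j-x_{j-1}+x_j(1-\eps y_{j+1})\frac{\Delta_{j-1}}{\Delta_j}\Big),\\
1-\gamma_j&=\frac{\lambda}{\Phi_j}\Big(\eps p_j-y_{j+1}+y_j(1-\eps x_{j-1})\frac{\Delta_j}{\Delta_{j-1}}\Big).
\end{aligned}
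\end{equation}

\begin{lem}\label{lem:formula}
If $A$ is convex, then $\Hlam(A)$ is convex, $\beta_j$ and $\gamma_j$ are positive, and the invariants of $\Hlam(A)$ are
\[ x_j'=x_j\frac{\Delta_{j-1}}{\Delta_j}\frac{\gamma_j}{\beta_j\beta_{j+1}},\qquad
y_j'=y_{j+1}\frac{\Delta_{j+1}}{\Delta_j}\frac{\beta_{j+1}}{\gamma_j\gamma_{j+1}}. \]
Consequently $\log E$ changes by $-\sum_j\log(\beta_j\gamma_j)$.
\end{lem}
\begin{proof}
By \eqref{eq:rec}, a linear map sends $x_jV_{j-1}$, $V_j$, $V_{j+1}$, $y_{j+1}V_{j+2}$ to the corners $(\pm1,\pm1,1)$ of the standard square. So the new vertices are
\[ W_j=\eps x_jV_{j-1}+\lambda V_j+V_{j+1}=V_j+\lambda V_{j+1}+\eps y_{j+1}V_{j+2}. \]
It follows that
\begin{align*}
W_j-\eps x_jW_{j-1}&=\lambda(1-\eps x_j)V_j+\Phi_jV_{j+1},\\
W_j-\eps y_{j+1}W_{j+1}&=\Phi_{j+1}V_j+\lambda(1-\eps y_{j+1})V_{j+1}.
\end{align*}
This system has determinant $-\Delta_j\neq0$. Hence $W_{j-1},W_j,W_{j+1}$ span $V_j$, $V_{j+1}$ and then $V_{j-1}$, so they are independent. The polygon $W$ lies inside $A$, is convex for $\lambda=0$, and never has a flat or degenerate angle as $\lambda$ varies. It therefore stays convex.

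Solve the systems with indices $j-1$ and $j$ for $V_j$, and equate the results. After division by $\eps\Phi_j$ we get
\[ \frac{x_{j-1}}{\Delta_{j-1}}W_{j-2}-\frac{\beta_j}{\Delta_{j-1}}W_{j-1}+\frac{\gamma_j}{\Delta_j}W_j-\frac{y_{j+1}}{\Delta_j}W_{j+1}=0. \]
Convexity gives $\beta_j,\gamma_j>0$, and \eqref{eq:flags} gives the formulas.
\end{proof}

On constant sequences $\beta_j=\gamma_j=1$, so these sequences are fixed. The derivative of $-\log(\beta_j\gamma_j)$ at $\lambda=0$ is
\[ \frac{2p_j+X_j(1-y_{j+1})+Y_{j-1}(1-x_{j-1})-x_{j-1}-y_{j+1}}{q_j}. \]
With $z(p)=1/(1-p)$, we write this quantity as
\begin{equation}\label{eq:rho}
\rho_j=(2+X_j+Y_{j-1})z(p_j)-2-\xi_{j-1}-\eta_{j+1}-\frac{P_j}{q_{j+2}}-\frac{P_{j-1}}{q_{j-2}}.
\end{equation}
Each of the last four terms has absolute value at most $1$.

\section{The method of correctors}

We show that $\sum\rho_j$, plus a coboundary for the pentagram map, dominates
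\[ \cD=\sum_j\big((P_j-p_j)^2+(P_j-p_{j+1})^2\big). \]

\subsection{The first corrector}
For $p<1$, write $q=1-p$ and define the analytic functions
\begin{gather*}
L=-\log q,\qquad \omega=\frac{q(L-p)}{p^2},\qquad h=\int_0^p\frac{\omega}{q^3}\,dp,\\
g=qh,\qquad u=-\int_0^ph\,dp,\qquad v=u+z-1.
\end{gather*}
On $[0,1)$ we have $\omega=q\sum_{k\geq0}p^k/(k+2)$. Therefore
\begin{equation}\label{eq:bounds}
\tfrac12q\leq\omega\leq\tfrac12,\qquad 0\leq h\leq\tfrac14(q^{-2}-1).
\end{equation}
Also $\omega/q\leq1+L$, which gives $0\leq g\leq1+L$ and $|u|\leq(1+L)^2$. From $p^2q^2h'=L-p$ we obtain
\begin{equation}\label{eq:ode}
(pg)''=-2h+\frac{(p^2q^2h')'}{pq}=q^{-2}-2h,\qquad\text{so}\qquad (pg)'=u+v.
\end{equation}
The corrector is
\[ \psi_j(x,y)=2L(p_j)-(x_j+y_j)g(p_j)-(x_{j+1}-x_j+y_{j-1}-y_j)v(p_j). \]
We have the identity
\begin{equation}\label{eq:split}
\sum_j\big(\rho_j+\psi_j(X,Y)-\psi_j(x,y)\big)=\sum_j(S_j+D_j+D_j^*+K_j+K_j^*),
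\end{equation}
where, abbreviating $g(p_j)$ to $g_j$ and likewise for the other functions,
\begin{align*}
S_j&=2z_j-2-(P_{j+1}+P_{j-2})/q_j+L(P_{j+1})+L(P_{j-2})-2L_j,\\
D_j&=X_{j+1}g_{j+1}-X_jg(P_j)+(X_j-X_{j+1})\big(u_{j+1}+v(P_j)\big),\\
D_j^*&=Y_{j-1}g_j-Y_jg(P_j)+(Y_j-Y_{j-1})\big(u_j+v(P_j)\big),\\
K_j&=X_jz_j-\xi_j-X_j(g_j+u_{j+1}-u_j)+x_j(g_j+v_{j-1}-v_j),\\
K_j^*&=Y_{j-1}z_j-\eta_j-Y_{j-1}(g_j+u_{j-1}-u_j)+y_j(g_j+v_{j+1}-v_j).
\end{align*}
Checking \eqref{eq:split} requires only shifting indices, so it holds with arbitrary functions in place of $z,L,g,u,v$.

With $\Lambda(s)=s-1-\log s$, the first term is
\[ S_j=\Lambda(Q_{j+1}/q_j)+\Lambda(Q_{j-2}/q_j)\geq0. \]
We compare the other terms with $B_j=(\sqrt{q_{j+1}}-\sqrt{q_j})^2$.

\subsection{Two local inequalities}

\begin{lem}\label{lem:D}
$D_j+D_j^*\geq\frac95B_j+\frac1{122}\big((P_j-p_j)^2+(P_j-p_{j+1})^2\big)$.
\end{lem}
\begin{proof}
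Put $p=p_{j+1}=X_{j+1}Y_j$ and $P=P_j=X_jY_j$. By \eqref{eq:ode},
\[ Y_jD_j=\int_P^p\big(u(s)-u(p)\big)\,ds+\int_P^p\big(v(s)-v(P)\big)\,ds. \]
The first integral is non-negative because $u$ decreases. By \eqref{eq:bounds},
\[ v'=q^{-2}-h\geq\frac{3+q^2}{4q^2}\geq q^{-3/2}. \]
Integrating twice, and treating $X_jD_j^*$ in the same way, we find
\[ D_j\geq\frac{2(\sqrt{q_{j+1}}-\sqrt{Q_j})^2}{Y_j\sqrt{Q_j}},\qquad
D_j^*\geq\frac{2(\sqrt{q_j}-\sqrt{Q_j})^2}{X_j\sqrt{Q_j}}. \]
So $D_j+D_j^*\geq\frac12\big((P_j-p_j)^2+(P_j-p_{j+1})^2\big)$. Moreover $X_j+Y_j\leq1+P_j=2-Q_j$, and $(2-Q)\sqrt Q\leq\sqrt{32/27}$ on $[0,1]$. The Cauchy--Schwarz inequality now gives
\[ D_j+D_j^*\geq\frac{2B_j}{(X_j+Y_j)\sqrt{Q_j}}\geq1.83\,B_j. \]
Average the two bounds with weights $1/61$ and $60/61$.
\end{proof}

\begin{lem}\label{lem:K}
If $K_j+K_j^*<0$, then there is $k\in\{j-1,j+1\}$ with $q_k\neq q_j$ such that
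\[ K_j+K_j^*\geq-\kappa(\sqrt{q_k}-\sqrt{q_j})^2, \]
where $\kappa=1$ if $q_j>q_k$ and $\kappa=4/5$ if $q_j<q_k$. Consequently
\[ \sum_j(K_j+K_j^*)\geq-\frac95\sum_jB_j. \]
\end{lem}
\begin{proof}
Write $-,0,+$ for the indices $j-1,j,j+1$. Regard $m=u-g$ as a function of $z$. Then $d(zu)/dz=m$ and $dm/dz=-\omega$. Define $I(z)$ by $I(z_0)=I'(z_0)=0$ and $I''=1-\omega$, so that $I'=z-z_0+m-m_0$. Using $X_j=\xi q_-$ and $x_j=\xi q_+$, we compute
\begin{align*}
K_j&=\xi q_+q_-\big((z_--z_+)(z_--z_0-m_0)+z_-u_--z_+u_+\big)\\
&=\xi q_+q_-\big(\tfrac12(z_--z_+)^2+I(z_-)-I(z_+)\big).
\end{align*}
The formula for $K_j^*$ is the same, with $\eta$ in place of $\xi$ and with $+$ and $-$ exchanged. By symmetry we may assume $\xi\geq\eta$. Then
\[ K_j+K_j^*\geq(\xi-\eta)q_+q_-\big(\tfrac12(z_--z_+)^2+I(z_-)-I(z_+)\big). \]
Since $0<I''<1$, the last factor is non-negative unless $z_-$ lies strictly between $z_0$ and $z_+$. In that case let $\nu\leq1$ be the maximum of $I''$ between $z_0$ and $z_+$. The last factor is at least $-\nu(z_+-z_-)(z_--z_0)$, so
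\begin{equation}\label{eq:loss}
-(K_j+K_j^*)\leq\nu(\xi-\eta)\frac{(q_+-q_-)(q_--q_0)}{q_-q_0}.
\end{equation}
Convexity enters through $\xi\leq1$, which gives
\[ \xi-\eta\leq1-\xi\eta=1-\frac{p_0}{q_+q_-}\leq1-\frac{p_0}{q_-}\leq q_0. \]
For positive $a,b,s$ we have $(a-s)(s-b)/s\leq(\sqrt a-\sqrt b)^2$. Hence \eqref{eq:loss} is at most $\nu B_j$. This is the claim when $q_0>q_+$.

Suppose $q_0<q_-<q_+$. If $q_0\geq2/5$, then $\nu\leq4/5$ by \eqref{eq:bounds}, and we are done. Otherwise $q_0<p_0\leq q_+$, and \eqref{eq:loss} is at most
\[ \frac{(q_--p_0)(q_+-q_-)}{q_-}\Big(\frac1{q_0}-1\Big)\leq(\sqrt{q_+}-\sqrt{p_0})^2\,\frac{p_0}{q_0}. \]
Furthermore
\[ \frac{\sqrt{q_+}-\sqrt{p_0}}{\sqrt{q_+}-\sqrt{q_0}}\leq\frac{q_+-p_0}{q_+-q_0}\leq\frac{1-p_0}{1-q_0}=\frac{q_0}{p_0}. \]
So \eqref{eq:loss} is at most $(q_0/p_0)B_j\leq\frac23B_j$.

Finally, each pair $\{j,j+1\}$ is charged at most $B_j$ by the end with larger $q$, and at most $\frac45B_j$ by the other end.
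\end{proof}

\subsection{Truncation}
The two lemmas show that \eqref{eq:split} is at least $\cD/122$. We need the same inequality with bounded terms. Let $0<\delta<1/10$, and choose smooth functions $\tau,\sigma$ on $\RR$ as follows.
\begin{itemize}
\item $\tau(p)=p$ for $p\leq1-2\delta$, and $1-2\delta\leq\tau(p)\leq\min(p,1-\delta)$ otherwise.
\item $0\leq\sigma\leq\delta^{-1/2}$, with $\sigma=0$ for $p\leq1-3\delta$ and $\sigma=\delta^{-1/2}$ for $p\geq1-2\delta$.
\end{itemize}
A tilde on any of the expressions above means that $z,L,g,u,v$ have been composed with $\tau$. Put $\Psi_j=\tilde\psi_j+\sigma(p_j)$. This is a smooth function of all real values of its arguments. The quantity $\tilde\rho_j$ is bounded on convex polygons, and $\tilde\rho_j\leq\rho_j$.

\begin{prop}\label{prop:first}
For a sufficiently small absolute constant $\delta$, the quantities
\[ f^1_j=\tilde\rho_j+\Psi_j(X,Y)-\Psi_j(x,y) \]
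satisfy $\sum_jf^1_j\geq\cD/122$ on every convex polygon.
\end{prop}
\begin{proof}
In this proof the constants are independent of $\delta$. Let $\ell=(1+\log(1/\delta))^2$. The functions $\tilde L,\tilde g,\tilde u$ and $\tilde v-\tilde z$ are $O(\ell)$ on $[0,1]$. Hence $\tilde S_j\geq2\tilde z_j-C\ell$, and
\[ \tilde K_j\geq(X_j-x_j)\tilde z_j-C\ell,\qquad \tilde D_j\geq(X_j-X_{j+1})\tilde z(P_j)-C\ell. \]
Since $X_j\geq p_j$ and $X_j\geq P_j$, we have $X_j-x_j\geq-q_j$ and $X_j-X_{j+1}\geq-Q_j$. So $\tilde K_j$ and $\tilde D_j$ are at least $-C\ell$. The same holds for $\tilde K_j^*$ and $\tilde D_j^*$.

Let $N$ count the $j$ with $q_j<3\delta$, and let $N'$ count those with $Q_j<2\delta$. Truncation changes at most $C(N+N')$ terms on the right of \eqref{eq:split}. The termwise lower bounds that we have proved are bounded above by a constant, so the changed terms satisfy them up to an error $C\ell$. In addition, $\tilde S_j\geq2/(3\delta)-C\ell$ when $q_j<3\delta$. Including the contribution of $\sigma$, we get
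\[ \sum_jf^1_j\geq\frac{\cD}{122}+N\Big(\frac2{3\delta}-\delta^{-1/2}-C\ell\Big)+N'\big(\delta^{-1/2}-C\ell\big). \]
Both coefficients are positive for small $\delta$.
\end{proof}

We fix such a $\delta$ from now on.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to a one-step inequality}
Write $\nabla_kx=x_{k+1}-x_k$. The \emph{window} at $j$ is the list of pairs $(x_k,y_k)$ with $|k-j|\leq3$. Let $\bar x_j,\bar y_j$ be the largest values of $x_k,y_k$ in it, and set
\[ G_j=\sum_{k=j-3}^{j+2}(|\nabla_kx|+|\nabla_ky|),\qquad M_j=\sum_{k=j-3}^{j+2}(\bar y_j|\nabla_kx|+\bar x_j|\nabla_ky|). \]
Put $\cG=\|\nabla x\|^2+\|\nabla y\|^2$ and $\cM=\sum_jM_j^2$.

\begin{lem}\label{lem:key}
For $\lambda>0$ smaller than an absolute constant, there is a smooth function $F$ on $\mathfrak C_n$, invariant under cyclic relabeling, such that $|F-\log E|\leq Cn$ and
\[ F(\Hlam(A))-F(A)\geq c\lambda\cD+\lambda^2\big(\tfrac14\cG-C\cM\big). \]
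\end{lem}

We postpone the proof. The error $\cM$ cannot be absorbed in one step. However, the sequences $x$ and $y$ slide past each other under iteration, and this lets us absorb it along an orbit. A subscript $t$ on $F,\cD,\cG,\cM$ denotes evaluation at $\Hlam^t(A)$. Put $R_t^2=\cD_t+\lambda^2\cG_t$.

\begin{lem}\label{lem:slide}
For small $\lambda$, we have $R_t^2\leq C\cG_t$, and $\cM_t\leq C\sum_{|s-t|\leq6}R_s^2$ for $t\geq6$.
\end{lem}
\begin{proof}
We have $\|\nabla p\|^2\leq2\cD$, and
\[ |X_j-x_j|+|Y_{j-1}-y_j|=(\xi_j+\eta_j)|p_{j+1}-p_{j-1}|. \]
Also $p_{j+1}-P_j=Y_j\nabla_jX$ and $P_j-p_j=X_j\nabla_{j-1}Y$. These identities give $\cD\leq C\cG$. They also show that the norms
\[ N_m=\|(y_{j+m}\nabla_jx)_j\|,\qquad N_m^*=\|(x_{j+m}\nabla_jy)_j\| \]
satisfy $N_1+N_0^*\leq C\sqrt{\cD}$.

Suppose $q_k\geq1/4$ throughout the window at $j$. There $x_j'-X_j$ and $y_j'-Y_j$ are smooth, and they vanish for $\lambda=0$ and on constant windows. So they are $O(\lambda G_j)$. If instead some $q_k<1/4$, then $q_{k+1}\geq x_k\geq p_k>3/4$. In that case $|\nabla_kp|>1/2$, while $|x_j'-X_j|$ and $|y_j'-Y_j|$ are at most $1$. Altogether, the step from time $t$ to time $t+1$ satisfies
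\[ \|(x_j'-x_j)_j\|+\|(y_j'-y_{j+1})_j\|\leq CR_t. \]
It follows that
\[ |N_m(t+1)-N_{m+1}(t)|+|N^*_m(t+1)-N^*_{m-1}(t)|\leq CR_t. \]
For $-5\leq m\leq6$, we can thus compare $N_m(t)$ with $N_1(t+m-1)$, and $N_m^*(t)$ with $N_0^*(t-m)$. Since $\cM\leq C\sum_{m=-5}^6\big(N_m^2+(N_m^*)^2\big)$, the lemma follows.
\end{proof}

We now prove the theorem. Sum Lemma \ref{lem:key} over $6\leq t<T$ and apply Lemma \ref{lem:slide}. Choose $\lambda_*$ so small that the error $C\lambda^2(\cD_t+\lambda^2\cG_t)$ is at most half of $c\lambda\cD_t+\frac14\lambda^2\cG_t$. Then
\begin{equation}\label{eq:sum}
\frac{\lambda^2}8\sum_{t=6}^{T-1}\cG_t\leq F_T-F_6+C\sum_{s=0}^5(\cG_s+\cG_{T+s}).
\end{equation}
We have $E<1$ and $\cG\leq2n$. Hence $\sum_t\cG_t<\infty$, and $E$ is bounded away from $0$ along the orbit. Every flag invariant exceeds $E$. Therefore each accumulation point of the orbit in $\RR^{2n}$ is a constant sequence $(x,y)$ with $x,y>0$.

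To identify it, normalize $V_0,V_1,V_2$ to be the standard basis and pass to the limit in \eqref{eq:rec}. The limit satisfies $V_{j+n}=\mu V_j$ with $\mu>0$, and $[V_i,V_j,V_k]\geq0$ for $i<j<k<i+n$. The linear map $V_j\mapsto V_{j+1}$ has a cyclic vector, and its $n$th power is scalar. So its eigenvalues, the roots of $y\zeta^3-\zeta^2+\zeta-x$, are distinct and have equal $n$th powers. This cubic has no negative root, so the roots are $r$ and $re^{\pm i\theta}$, with $\theta=2\pi k/n\in(0,\pi)$. Their first two symmetric functions both equal $1/y$, which forces $r=1$. In a suitable basis, then, $V_j=(\cos j\theta,\sin j\theta,1)$.

If $k\geq2$, let $l=\lfloor n/k\rfloor+1$, so that $3\leq l<n$. In this basis $[V_0,V_1,V_2]>0$, while
\[ [V_0,V_2,V_l]=4\sin\theta\,\sin\frac{(l-2)\theta}2\,\sin\frac{l\theta}2<0. \]
This is a contradiction. Hence $k=1$, and the orbit converges to the regular class.

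For the rate, we allow constants to depend on $n$ and $\lambda$. We have just seen that the regular class is the only point of $\mathfrak C_n$ fixed by cyclic relabeling. A diffeomorphism of finite order is linearizable near a fixed point, so relabeling fixes no non-zero tangent vector there. Let $d$ be the distance to the regular class. It follows that $\cG$ is comparable to $d^2$ near that class, and that the class is a critical point of $F$. Letting $T\to\infty$ in \eqref{eq:sum} gives $\sum_t\cG_t\leq Cd(A)^2$ for $A$ near the regular class. Now let $A$ approach it along a tangent vector $w$. We obtain $\sum_t|(d\Hlam)^tw|^2<\infty$. So $d\Hlam$ has spectral radius less than $1$, and the convergence is exponential. \qed

\subsection{The second corrector}
The function in Lemma \ref{lem:key} will be
\[ F=\log E+\sum_j\big(\lambda\Psi_j(x,y)+\lambda^2\chi(x_j,y_j)\big), \]
where $\chi$ also depends on $\lambda$. Its increment is $\sum_jf_j$, where
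\[ f_j=-\log(\beta_j\gamma_j)+\lambda\big(\Psi_j(x',y')-\Psi_j(x,y)\big)+\lambda^2\big(\chi(x_j',y_j')-\chi(x_j,y_j)\big). \]
This depends only on $\lambda$ and the window at $j$. Let
\[ \Omega=\{(x,y)\in[0,1]^2:xy\leq2/5\}. \]
Suppose a smooth function $e$ of the window vanishes on constant windows. At the constant window $(x,y)\in\Omega$, its linear part has the form
\begin{equation}\label{eq:linear}
\sum_{k=-3}^2\big(\mathsf a_k(x,y)\nabla_{j+k}x+\mathsf b_k(x,y)\nabla_{j+k}y\big).
\end{equation}
We associate to $e$ the $1$-form $\vartheta(e)=(\sum\mathsf a_k)\,dx+(\sum\mathsf b_k)\,dy$ on $\Omega$.

\begin{lem}\label{lem:chi}
There is a smooth bounded function $\chi$ of $(x,y)\in\RR^2$ and of small $\lambda$, vanishing when $xy=0$, such that $\vartheta(f_j)$ is closed on $\Omega$.
\end{lem}
\begin{proof}
Let $\Phi,\Delta$ denote the values of $\Phi_j,\Delta_j$ on constants. By \eqref{eq:beta}, the forms of $1-\beta_j$ and $1-\gamma_j$ are
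\begin{align*}
\vartheta_\beta&=\tfrac\lambda\Phi\big(dx-\eps x\,dy-x(1-\eps y)\,d\log\Delta\big),\\
\vartheta_\gamma&=\tfrac\lambda\Phi\big(\eps y\,dx-dy+y(1-\eps x)\,d\log\Delta\big).
\end{align*}
By Lemma \ref{lem:formula}, those of $x_k'-x_k$ and $y_k'-y_k$ are $x\alpha$ and $dy+y\alpha^*$, where
\[ \alpha=-d\log\Delta+2\vartheta_\beta-\vartheta_\gamma,\qquad \alpha^*=d\log\Delta+2\vartheta_\gamma-\vartheta_\beta. \]
On constants in $\Omega$, the corrector $\Psi_j$ equals $\psi=2L(p)-(x+y)g(p)$, with $p=xy$. Put $\cE=\lambda\psi+\lambda^2\chi$. Then
\[ \vartheta(f_j)=\vartheta_\beta+\vartheta_\gamma+\cE_y\,dy+x\cE_x\,\alpha+y\cE_y\,\alpha^*. \]
Hence $d\vartheta(f_j)=(\varphi_\lambda+\cL_\lambda\cE)\,dx\wedge dy$. Here $\varphi_\lambda$ comes from $\vartheta_\beta+\vartheta_\gamma$, and $\cL_\lambda$ is a linear combination of
\begin{equation}\label{eq:ops}
\partial_x\partial_y,\quad\partial_x,\quad\partial_y,\quad\partial_xx\partial_x,\quad\partial_yy\partial_y.
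\end{equation}
Its coefficients, like $\varphi_\lambda$, are polynomials in $\lambda,x,y,1/\Phi,1/\Delta$. At $\lambda=0$ we have $\alpha=-\alpha^*=2\,dp/q$, so
\[ \cL_0=\partial_x\partial_y+\frac2q(x\partial_x-y\partial_y)^2. \]
Moreover
\[ \vartheta_\beta+\vartheta_\gamma=\lambda\Big(\frac{(1+y)\,dx-(1+x)\,dy}q+\frac{2(x-y)\,dp}{q^2}\Big)+O(\lambda^2), \]
so $\varphi_\lambda=\lambda(x+y-2)/q^2+O(\lambda^2)$. By \eqref{eq:ode}, $\cL_0\psi=(2-x-y)/q^2$. The first-order terms cancel, and we must solve
\begin{equation}\label{eq:pde}
\cL_\lambda\chi=-\lambda^{-2}(\varphi_\lambda+\lambda\cL_\lambda\psi),
\end{equation}
whose right side is holomorphic in $\lambda$ near $0$.

We use a shrinking domain, as in proofs of the Cauchy--Kovalevskaya theorem \cite{Ni}. Let $\mathcal U\subset\CC^2$ be defined by $|xy|\leq\frac12$ and $|x|,|y|\leq e^{8(1-|xy|)}$. Put $w_{k,l}=\max_{\mathcal U}|x^ky^l|$. The power series with $\sum|c_{kl}|w_{k,l}<\infty$ form a Banach algebra $\mathcal A$. In it $p$ has norm $1/2$, and $1/q$ has norm at most $2$. Thus $\Phi$ and $\Delta$ are invertible for small $\lambda$. The coefficients of $\cL_\lambda$ and the right side of \eqref{eq:pde} are then holomorphic functions of $\lambda$ with values in $\mathcal A$.

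For $k>l$, maximizing $s^le^{8(k-l)(1-s)}$ over $s=|xy|$ shows that $w_{k,l}$ is attained at a point with
\[ |y|\leq|xy|\leq\frac{l}{8(k-l)}. \]
Apply this to the pairs $(k+1,l+1)$ and $(k,l+1)$, and use the symmetry of $w$. For all $k,l$ we get
\[ \frac{(k-l)^2}{(k+1)(l+1)}w_{k+1,l+1}\leq\frac18w_{k,l},\qquad \frac{k+1}{l+1}w_{k,l+1}\leq Cw_{k,l}. \]
(When $k\leq2(l+1)$, the second bound follows from $|y|\leq e^8$.)

Let $\mathcal I$ send $x^ky^l$ to $x^{k+1}y^{l+1}/((k+1)(l+1))$. The first bound shows that $\cL_0\mathcal I$ differs from the identity of $\mathcal A$ by an operator of norm at most $1/2$. The second shows that each operator in \eqref{eq:ops} becomes bounded when composed with $\mathcal I$. So $\cL_\lambda\mathcal I$ is holomorphic in $\lambda$ and invertible for small $\lambda$. Applying $\mathcal I(\cL_\lambda\mathcal I)^{-1}$ to the right side of \eqref{eq:pde} gives a solution. It is real on real arguments, it vanishes on the axes, and it is holomorphic in the interior of $\mathcal U$, which contains $\Omega$. Finally, multiply it by a cutoff equal to $1$ near $\Omega$.
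\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
Call a window with entries in $[0,1]$ \emph{tame} if $\bar x_j\bar y_j\leq2/5$, and \emph{wild} otherwise. We treat the two kinds separately.

\emph{Tame windows.} These form a compact set, and we do not assume that they come from convex polygons. On this set $f_j$ is smooth for small $\lambda$, and $\tilde\rho_j=\rho_j$. So $f_j=\lambda f_j^1+O(\lambda^2)$, and we can define a smooth function $e_j$ by
\[ f_j=\lambda f^1_j+\lambda^2(\Gamma_j+e_j), \]
where
\[ \Gamma_j=\tfrac12(\nabla_{j-1}x)^2+\tfrac12(\nabla_jy)^2-x_jy_{j+1}+x_{j-1}y_j. \]
Note that $\sum_j\Gamma_j=\cG/2$. The function $e_j$ vanishes on constants, and $\vartheta(e_j)$ is closed by Lemma \ref{lem:chi}. We claim that
\begin{itemize}
\item[($*$)] at $\lambda=0$, it vanishes when $x\equiv0$ and when $y\equiv0$, and its Taylor series at the zero window has no terms of degree less than $3$.
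\end{itemize}

If $y\equiv0$, both correctors vanish, $\gamma_j=1$, and $1-\beta_j=\lambda\nabla_{j-1}x+O(\lambda^3)$. This gives $e_j=O(\lambda)$. The case $x\equiv0$ is the same. Next, work modulo $\lambda^3$ and terms of degree $3$ in the window. Then
\[ 1-\beta_j\equiv\lambda(\nabla_{j-1}x-\eps x_j\nabla_jy),\qquad 1-\gamma_j\equiv\lambda(-\nabla_jy+\eps y_j\nabla_{j-1}x). \]
We also have $\Psi_j\equiv2x_jy_j$ and $x_j'y_j'\equiv x_jy_{j+1}$, and at $\lambda=0$ we have $\chi\equiv\chi_0xy$ for some number $\chi_0$. The coefficient of $\lambda^2$ in $f_j$ is therefore congruent to
\[ \tfrac12(\nabla_{j-1}x)^2+\tfrac12(\nabla_jy)^2+(1+\chi_0)x_j\nabla_jy-y_j\nabla_{j-1}x. \]
Its $1$-form $(1+\chi_0)x\,dy-y\,dx$ is closed, so $\chi_0=-2$. The expression then equals $\Gamma_j$, which proves ($*$).

Write the linear part of $e_j$ as in \eqref{eq:linear}. Since $\Omega$ is star-shaped, $\vartheta(e_j)=dJ$ with $J(0,0)=0$. Extend $J,\mathsf a_k,\mathsf b_k$ by zero outside $\Omega$, write $\mathbf x_j=(x_j,y_j)$, and put
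\begin{align*}
T_j=J(\mathbf x_{j+1})-J(\mathbf x_j)&+\sum_k\big(\mathsf a_k(\mathbf x_{j+k})\nabla_{j+k}x-\mathsf a_k(\mathbf x_j)\nabla_jx\big)\\
&+\sum_k\big(\mathsf b_k(\mathbf x_{j+k})\nabla_{j+k}y-\mathsf b_k(\mathbf x_j)\nabla_jy\big).
\end{align*}
Then $T_j$ is bounded and $\sum_jT_j=0$. On tame windows $T_j$ is smooth, and it has the same linear part as $e_j$ at constants. It also satisfies ($*$). Indeed, at $\lambda=0$ we have $\mathsf a_k(x,0)=\mathsf b_k(0,y)=0$, and these functions vanish to second order at the origin.

Thus $\hat e=e_j-T_j$ satisfies ($*$) and vanishes to second order on constants. In particular, its $\lambda$-derivative is $O(G_j^2)$. At $\lambda=0$, fix $\mathbf x_j$ and view $\hat e$ as a function of the vectors $\mathbf a,\mathbf b$ of differences of $x$ and $y$ in the window. Scaling $\mathbf a$ or $\mathbf b$ toward zero keeps the window tame. By ($*$), the second derivatives in $\mathbf a$ are $O(\bar y_j)$, those in $\mathbf b$ are $O(\bar x_j)$, and the mixed ones are $O(\bar x_j+\bar y_j)$. Taylor's formula gives
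\begin{equation}\label{eq:tame}
|e_j-T_j|\leq C(\lambda G_j+M_j)G_j\qquad\text{on tame windows.}
\end{equation}

\emph{Wild windows.} Now we use convexity of the polygon. In a wild window every $p_k$ exceeds $2/5-M_j$. By Lemma \ref{lem:convex}, $p_j\leq q_{j-1}q_{j+1}$, so $2/5-M_j\leq(3/5+M_j)^2$. This forces $M_j>1/100$. Hence there are at most $C\cM$ wild windows.

Since $x_{j-1},y_{j+1}\leq q_j\leq\Phi_j\leq q_j+2\lambda$, equation \eqref{eq:beta} gives
\[ -\log(\beta_j\gamma_j)\geq(1-\beta_j)+(1-\gamma_j)\geq2\lambda\Big(\frac{\eps p_j}{q_j+2\lambda}-1\Big). \]
The functions $\tilde\rho_j$, $\Psi_j$ and $\chi$ are bounded. So $f_j-\lambda f_j^1\geq-C_1\lambda$ for all $j$, with an absolute constant $C_1\geq1$. Put $\delta_1=1/(21C_1)$, assume $\lambda\leq\delta_1$, and call $j$ \emph{singular} if $q_j<\delta_1$. For singular $j$, the same estimate improves to
\[ f_j-\lambda f_j^1\geq\frac{\lambda}{3\delta_1}-C_1\lambda=7C_1\lambda-C_1\lambda. \]
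A singular index lies in at most seven windows, all of them wild. Therefore the sum of $f_j-\lambda f^1_j$ over the windows containing a singular index is non-negative.

On any other window, $\beta_j$, $\gamma_j$ and the relevant $x_k',y_k'$ are smooth in $\lambda$, with uniform bounds for small $\lambda$. Since $\rho_j\geq\tilde\rho_j$, we get $f_j-\lambda f_j^1\geq-C\lambda^2$ there. As $\Gamma_j$ and $T_j$ are bounded, it follows that
\begin{equation}\label{eq:wild}
\sum_{j\ \mathrm{wild}}\big(f_j-\lambda f_j^1-\lambda^2(\Gamma_j+T_j)\big)\geq-C\lambda^2\cM.
\end{equation}

\emph{Conclusion.} We have $\sum_jG_j^2\leq C\cG$. Proposition \ref{prop:first}, together with \eqref{eq:tame} and \eqref{eq:wild}, gives
\[ \sum_jf_j\geq\frac{\lambda\cD}{122}+\lambda^2\Big(\frac{\cG}2-C\lambda\cG-C\sqrt{\cM\cG}-C\cM\Big). \]
For small $\lambda$, the bracket is at least $\cG/4-C\cM$. \qed

\section{Points of collapse}

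We prove Theorem \ref{thm:collapse}. As in Le's treatment of pentagons, we compare with the regular polygon once the class is close to regular.

Near the regular class, choose a representative $s(a)$ of each class $a$, depending analytically on $a$. We represent the regular class by the regular $n$-gon inscribed in the unit circle. Write
\[ \Hlam(s(a))=\Theta(a)\,s(\Hlam a),\qquad \Theta(a)\in PGL(3,\RR). \]
The vertices $W_j$ lie inside the original polygon. So, at the regular class, $\Theta$ is a rotation composed with a dilation of ratio $r<1$.

Now complexify. Since $d\Hlam$ has spectral radius less than $1$, the regular class has arbitrarily small complex neighborhoods $U$ with $\Hlam(U)\subset U$. Let $B$ be the ball of radius $2$ in $\CC^2$. If $U$ is small, then for $a\in U$ the vertices of $s(a)$ lie in $B$, and $\Theta(a)$ maps $B$ into itself with Lipschitz constant at most $(1+r)/2$. The vertices of $\Hlam^t(s(a))$ therefore lie in the nested sets
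\[ \Theta(a)\,\Theta(\Hlam a)\cdots\Theta(\Hlam^{t-1}a)\,B, \]
whose diameters decay exponentially, uniformly in $a$. So the vertices converge uniformly to one point, which is holomorphic in $a$.

By Theorem \ref{thm:main}, any convex polygon $A$ has an iterate of the form $\Theta\,s(a)$, with $a\in U$ and $\Theta$ projective. Both $a$ and $\Theta$ depend analytically on $A$, and the theorem follows. \qed

\section{Further directions}

The main remaining case is $\lambda=1$. Our proof uses the smallness of $\lambda$ to construct $\chi$, and to let the first-order gain $\lambda\cD$ pay for the second-order errors. The inequality behind that gain reduces to functions of one variable, because the pentagram map commutes with the scaling $(x,y)\mapsto(sx,y/s)$. This symmetry is lost for $\lambda>0$, and we do not know what should replace Lemmas \ref{lem:D} and \ref{lem:K} at $\lambda=1$.

For large $\lambda$, the map $\Hlam$ is a perturbation of the inverse pentagram map, and a similar approach may apply. That perturbation is not uniformly small when a flag invariant is of order $1/\lambda$, so an additional argument would be needed.

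Finally, for $0<\lambda<\lambda_*$, Theorem \ref{thm:main} reduces Conjecture \ref{conj} to a single question: does almost every polygon eventually become convex?

\end{document}
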